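\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\CM}{\mathbb{C}}
\newcommand{\ZM}{\mathbb{Z}}
\newcommand{\AC}{\mathcal{A}}
\newcommand{\BC}{\mathcal{B}}
\newcommand{\EC}{\mathcal{E}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\OC}{\mathcal{O}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\QC}{\mathcal{Q}}
\newcommand{\SC}{\mathcal{S}}
\newcommand{\Ls}{\mathsf{L}}
\newcommand{\Ts}{\mathsf{T}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\ic}{\mathbf{IC}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Perv}{Perv}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\begin{abstract}
We extend the mirabolic Satake equivalence of Braverman--Finkelberg--Ginzburg--Travkin for $GL_N$ from complex coefficients to fields of characteristic $p\geq 2N-1$. In every characteristic we identify the simple perverse sheaves and the parity sheaves, and prove the mixed form of the equivalence. The geometric input is Mautner's affine paving of the Springer-type fibers over the enhanced nilpotent cone.
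\end{abstract}

\title{Affine pavings and the mirabolic Satake equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Notation and Results}

Let $F=\CM((t))$, $O=\CM[[t]]$ and $G_O=GL_N(O)$. Let $\Gr$ be the space of lattices in $F^N$, with base point $L_0=O^N$. The $G_O$-space $X=\Gr\times F^N$ is the mirabolic affine Grassmannian. Its orbits $\OC_{\lambda,\mu}$ with nonzero vector are indexed by pairs of dominant weights of $GL_N$ \cite{FGT}. By \cite{BFGT}, equivariant perverse sheaves on $X$ with complex coefficients are the representations of a degenerate form of the supergroup $GL(N|N)$. This is a basic case of conjectures of Gaiotto and of Ben-Zvi--Sakellaridis--Venkatesh, and it was extended to $GL(M|N)$ in \cite{TY}.

The usual Satake equivalence holds with arbitrary coefficients \cite{MV}. The proof of the mirabolic one relies on purity, and to our knowledge it has had no counterpart in positive characteristic. This paper supplies one. In place of purity we use the affine pavings that Mautner \cite{Mau} obtained by the method of \cite{DLP}. They make the relevant Ext-groups torsion-free, so that identities can be carried from characteristic $0$ to characteristic $p$. Comparing parity sheaves with tilting modules in this way is an idea from the work of \cite{JMW16,AR,MR} on $\Gr$.

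Throughout, $k$ is a field of characteristic $p>0$. We fix an embedding $\ZM_p\subset\CM$ and let $R$ be one of $\ZM_p$, $k$, $\CM$. For $m\geq0$ put
\[
X_m=\{(L,v)\mid t^mL_0\subset L\subset t^{-m}L_0,\ v\in t^{-m}L_0/t^mL_0\}.
\]
Pull back along $t^{-m}L_0/t^{m+1}L_0\to t^{-m}L_0/t^mL_0$, shift by $N$ and extend by zero. This is a t-exact full embedding of constructible equivariant derived categories $D^b_{G_O}(X_m;R)\to D^b_{G_O}(X_{m+1};R)$. Let $D(R)$ be the union of these categories and $\Perv(R)$ its perverse heart. Let $E\in\Perv(R)$ be the constant perverse sheaf on $\{L_0\}\times L_0$.

Let $V_1,V_2$ be free $R$-modules of rank $N$ and $H=GL(V_1)\times GL(V_2)$. Write $\Rep_R(H)$ for the category of representations that are free of finite rank. Through the Satake equivalence for $GL_N\times GL_N$, convolution gives a monoidal action $(M,\FC)\mapsto M\star\FC$ of $\Rep_R(H)$ on $D(R)$. The modules $V_1$ and $V_2$ act by left and right convolution with the constant perverse sheaf on $\{L\supset L_0\mid \dim L/L_0=1\}$. The definitions, given in \cite[\S3]{BFGT}, make sense over $R$ and commute with extension of scalars.

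Consider the $H$-module
\[
Z=\Hom(V_1,V_2)\oplus\Hom(V_2,V_1),
\]
its graded coordinate ring $S=\bigoplus S^n$ and its exterior algebra $\Lambda=\bigoplus\Lambda^nZ$. For a field $R$, let $\SC_R$ be the category of finite-dimensional $H$-equivariant right $\Lambda$-modules. These are the representations of the degenerate supergroup, whose Lie superalgebra is $\mathfrak{gl}(N|N)$ with the bracket of odd elements set to zero. We regard $H$-modules as objects of $\SC_R$ on which $Z$ acts by zero.

\begin{thm}[{\cite[\S3]{BFGT}}]\label{zero}
There is a t-exact equivalence $D^b(\SC_\CM)\cong D(\CM)$ that commutes with the action of $\Rep_\CM(H)$ and takes the trivial module to $E$.
\end{thm}

In \textit{loc.~cit.}\ both sides are tensored with super vector spaces. The extra grading can be dropped, since $(1,-1)\in H$ acts on $Z$ by $-1$. We prove the modular version.

\begin{thm}\label{main}
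If $p\geq 2N-1$, there is an equivalence $\SC_k\cong\Perv(k)$ that commutes with the action of $\Rep_k(H)$ and takes the trivial module to $E$. It extends to an equivalence $D^b(\SC_k)\cong D(k)$.
\end{thm}

We do not know whether this holds for $p<2N-1$. The next theorem, on which it rests, needs no bound. Let $\Ls(\lambda,\mu)$, $\nabla(\lambda,\mu)$ and $\Ts(\lambda,\mu)$ be the simple, dual Weyl and indecomposable tilting $H$-modules of highest weight $(\lambda,\mu)$. Parity sheaves are those of \cite{JMW14}, for the constant pariversity.

\begin{thm}\label{ext}
Let $p$ be arbitrary.
\begin{enumerate}
\item For tilting modules $M,M'\in\Rep_k(H)$ there are isomorphisms
\[
\Ext^n(M\star E,M'\star E)\cong(\Hom(M,M')\otimes S^n)^H,
\]
compatible with composition.
\item $\Ls(\lambda,\mu)\star E$ is the simple perverse sheaf $\ic(\OC_{\lambda,\mu};k)$.
\item $\Ts(\lambda,\mu)\star E$ is the parity sheaf $\EC_{\lambda,\mu}$ of $\OC_{\lambda,\mu}$, and it is perverse.
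\end{enumerate}
\end{thm}

This gives the mixed form of the equivalence, and a character formula, in all characteristics.

\begin{cor}
For every $p$, the bounded homotopy category of parity complexes in $D(k)$ is equivalent to $D^b\mathrm{Coh}^{H\times\mathbb G_m}(Z)$. Moreover, for $y\in X$,
\[
\dim H^i(\EC_{\lambda,\mu})_y=\sum_{\lambda',\mu'}\big(\Ts(\lambda,\mu):\nabla(\lambda',\mu')\big)\,\dim H^i(\ic(\OC_{\lambda',\mu'};\CM))_y .
\]
\end{cor}

\begin{proof}
Every parity complex is a sum of shifts of parity sheaves. By Theorem~\ref{ext}, these complexes therefore form a category equivalent to that of sums of equivariant bundles $M\otimes\OC_Z(n)$ with $M$ tilting. There are no higher Ext-groups between such bundles, because $S$ has a good filtration. They generate the derived category, because $Z$ is a vector space and tilting modules generate $D^b\Rep_k(H)$. This proves the first claim.

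For the second, lift $\Ts(\lambda,\mu)$ to a tilting module $M$ over $\ZM_p$. The stalks of $M\star E$ have free cohomology by Lemma~\ref{parity} below. Their ranks can thus be computed over $\CM$, where $M$ is a sum of simple modules with the stated multiplicities.
\end{proof}

For $N\geq n$, the locus $\{L\supset L_0,\ \dim L/L_0=n,\ v\in L\}$ is smoothly equivalent to the enhanced nilpotent cone of $GL_n$ (see \cite{FGT}). So the formula also expresses the stalks of the parity sheaves of \cite{Mau} through tilting characters and the polynomials of \cite{AH}.

\section{Construction of the Equivalence}

\subsection{}\label{subsec-orbits}

We first recall the orbits, following \cite{FGT}. Let $\nu$ be dominant and $L=t^{-\nu}L_0$. The stabilizer of $L$ in $G_O$ is the unit group of $A=\End(L_0)\cap\End(L)$. The $A$-stable lattices are the $t^{-\lambda}L_0$ with $\lambda$ and $\mu=\nu-\lambda$ dominant. Each is a cyclic $A$-module whose generators form a dense $A^\times$-orbit, and $\OC_{\lambda,\mu}$ is the orbit of $(L,v)$ for such a generator $v$. Hence $X_m$ has finitely many orbits, indexed by the pairs for which the entries of $\lambda$ and $\lambda+\mu$ lie in $[-m,m]$.

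Modulo a congruence subgroup, the stabilizer of a point of $X_m$ consists of the units in $1+\mathfrak a$, for a left ideal $\mathfrak a$ of a finite-dimensional algebra. It is connected, and its reductive quotient is a product of general linear groups. So equivariant local systems on orbits are constant, and the orbits have free equivariant cohomology in even degrees, as required in \cite{JMW14}.

Explicitly, the Satake sheaf of $M$ defines a sheaf on pairs of lattices $(J,L)$. One obtains $M\star E$ by pulling it back to the vector bundle $\{(J,L,v)\mid v\in J/t^mL_0\}$, shifting by the rank, and pushing forward along $(J,L,v)\mapsto(L,v)$. Suppose $J$ has position at most $\lambda$ relative to $L_0$, and $L$ has position at most $\mu$ relative to $J$. When $L$ has position $\lambda+\mu$ relative to $L_0$, it determines $J$. Therefore:

\begin{itemize}
\item[$(*)$] if $\OC_{\lambda,\mu}$ is an orbit of $X_m$, then $\Ls(\lambda,\mu)\star E$ and $\Ts(\lambda,\mu)\star E$ are complexes on $X_m$ supported on $\overline{\OC_{\lambda,\mu}}$, and they restrict to $k[\dim\OC_{\lambda,\mu}]$ on $\OC_{\lambda,\mu}$.
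\end{itemize}

We use the following facts from \cite[II.4, II.B, II.E]{Jan}, over $k$ and over $\ZM_p$. Modules with a good filtration are closed under tensor products and have no higher cohomology. Their invariants commute with extension of scalars. Tilting modules lift from $k$ to $\ZM_p$, and each indecomposable one is a summand of a module
\begin{equation}\label{gen}
(\det V_1)^{-a}\otimes\bigotimes_{i=1}^{j}\Lambda^{d_i}V_1\otimes\bigotimes_{i=j+1}^{r}\Lambda^{d_i}V_2\otimes(\det V_2)^{-b}.
\end{equation}

The geometry enters through the next result.

\begin{thm}[{\cite[Thm. 1.1]{Mau}}]\label{paving}
Let $x$ be a nilpotent endomorphism of a finite-dimensional vector space $W$, let $w\in W$, and fix $0\leq j\leq r$. The variety of flags $0=W_0\subset\dots\subset W_r=W$ of given dimensions with $xW_i\subset W_{i-1}$ and $w\in W_j$ has an affine paving.
\end{thm}

\begin{lem}\label{parity}
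Let $M,M'$ be tilting modules over $\ZM_p$. Then $M\star E$ is a parity complex. The groups $\Ext^n(M\star E,M'\star E)$ are free of finite rank and commute with extension of scalars.
\end{lem}

\begin{proof}
We may take $M$ of the form \eqref{gen}. Then $M\star E$ is the push-forward of the constant perverse sheaf on the smooth variety of chains
\[
t^aL_0=J_0\subset J_1\subset\dots\subset J_r=t^{-b}L,\qquad tJ_i\subset J_{i-1},\quad\dim J_i/J_{i-1}=d_i,
\]
together with a vector $v\in J_j/t^mL_0$, for $m$ large. The map to $X_m$ is proper. A nonempty fiber over $(L,v)$ is the variety of Theorem~\ref{paving} with $W=t^{-b}L/t^aL_0$, $x=t$ and $w$ the class of $v$. So the stalks of $M\star E$ are free and lie in degrees of one parity. The same holds for costalks by self-duality. Freeness of the Ext-groups follows from \cite[Prop. 2.6]{JMW14}, and the last claim from the universal coefficient theorem.
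\end{proof}

\subsection{}\label{subsec-integral}

For tilting modules over $R$, set
\[
\AC^n_R(M,M')=\Ext^n(M\star E,M'\star E),\qquad\BC^n_R(M,M')=(\Hom(M,M')\otimes S^n)^H.
\]
These are the morphisms of two graded categories. We view elements of $\BC_R^n(M,M')$ as equivariant polynomial maps $Z\to\Hom(M,M')$ of degree $n$. The two projections from $Z$ are elements $\alpha\in\BC^1(V_1,V_2)$ and $\beta\in\BC^1(V_2,V_1)$.

The Koszul resolution identifies $\BC_\CM$ with the category of Ext-groups in $\SC_\CM$. Thus Theorem~\ref{zero} gives an isomorphism
\[
\gamma:\BC_\CM\to\AC_\CM,
\]
compatible with composition and with the action of $\Rep_\CM(H)$. In degree zero it is $g\mapsto g\star E$. By Lemma~\ref{parity}, $\AC_{\ZM_p}$ is a lattice in the target, and extension of scalars to $k$ gives $\AC_k$. The same is true of $\BC_{\ZM_p}$ in the source, since $S$ has a good filtration. We will show that these lattices correspond.

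For $1\leq d\leq N$, consider the lattices $L_0\subset L\subset t^{-1}L_0$ with $\dim L/L_0=d$. Let $Y_d$ be the variety of pairs $(L,v)$ with $v\in L$, and $Y'_d\subset Y_d$ the subbundle of codimension $d$ where $v\in L_0$. The constant perverse sheaves on $Y_d$ and $Y'_d$ are $\Lambda^dV_1\star E$ and $\Lambda^dV_2\star E$. Hence $\AC^d_R(\Lambda^dV_1,\Lambda^dV_2)$ is free of rank one on the restriction map $r_d$, and $\AC^d_R(\Lambda^dV_2,\Lambda^dV_1)$ is free of rank one on the Gysin map $s_d$. After rescaling the two summands of $Z$, we may assume that
\[
\gamma(\alpha)=r_1,\qquad\gamma(\beta)=s_1.
\]

\begin{lem}\label{integral}
We have $\gamma(\BC_{\ZM_p})\subset\AC_{\ZM_p}$.
\end{lem}

The reduction to minors in the proof is modeled on Donkin's treatment of matrix invariants \cite{Don}.

\begin{proof}
Call $f$ \emph{integral} if $\gamma(f)$ lies in $\AC_{\ZM_p}$. Integral morphisms are closed under sums, composition and tensor product with tilting modules. They include $\alpha$, $\beta$ and all of $\BC^0_{\ZM_p}$.

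We claim that $\Lambda^d\alpha\in\BC^d(\Lambda^dV_1,\Lambda^dV_2)$ is integral. Write $\gamma(\Lambda^d\alpha)=c\,r_d$ with $c\in\CM$, and let $q_i:V_i^{\otimes d}\to\Lambda^dV_i$ be the projection. The morphism $\Lambda^d\alpha\circ q_1=q_2\circ\alpha^{\otimes d}$ is integral, so $c\,r_d\circ(q_1\star E)$ is defined over $\ZM_p$.

Take stalks at a point $(L,0)\in Y'_d$. There $r_d$ is an isomorphism. Up to a shift, $q_1\star E$ induces the same map as the surjection of Satake sheaves attached to $q_1$ induces at $L$. The kernel of that surjection is perverse, so this map is onto in the top degree, which is the only degree in which the target is nonzero. It follows that $c\in\ZM_p$.

For $\Lambda^d\beta$ we use the inclusions $\iota_i:\Lambda^dV_i\to V_i^{\otimes d}$ and the identity $\iota_1\circ\Lambda^d\beta=\beta^{\otimes d}\circ\iota_2$. On costalks at $(L,0)$, the map $s_d$ is an isomorphism. The map $\iota_1\star E$ is injective in the lowest degree, and remains so modulo $p$, because $\iota_1$ gives an injection of Satake sheaves over $\mathbb F_p$. So $\Lambda^d\beta$ is integral too.

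It remains to see that these morphisms generate. For free modules $U,U'$, the module $\mathrm{Sym}^n(U\otimes U')$ has a filtration with subquotients $\nabla_\sigma(U)\otimes\nabla_\sigma(U')$, where $\sigma$ runs over the partitions of $n$ \cite[Thm. III.1.4]{ABW}. If $\sigma$ has columns $d_1,d_2,\dots$, multiplication of minors maps the tilting module $\bigotimes_i(\Lambda^{d_i}U\otimes\Lambda^{d_i}U')$ into the corresponding step of the filtration. It induces the canonical surjection onto the subquotient, whose kernel has a good filtration.

Sum over $\sigma$, and apply this to both summands of $Z^*$. We get a surjection $\varphi:T\to S^n$ from a tilting module, whose kernel has a good filtration. As an element of $\BC^n(T,\ZM_p)$, the map $\varphi$ is built from the $\Lambda^d\alpha$, the $\Lambda^d\beta$ and evaluation maps, so it is integral. Since the kernel has a good filtration,
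\[
\Hom_H(M,M'\otimes T)\to\BC^n_{\ZM_p}(M,M'),\qquad g\mapsto(\mathrm{id}\otimes\varphi)\circ g,
\]
is surjective for tilting $M,M'$. The lemma follows.
\end{proof}

\subsection{}

By Lemma~\ref{integral}, $\gamma$ induces a functor $\gamma_k:\BC_k\to\AC_k$. Corresponding morphism spaces have equal dimensions. So Theorem~\ref{ext}(1) is a consequence of the next statement, for which we may take $k$ algebraically closed.

\begin{prop}
The functor $\gamma_k$ is faithful.
\end{prop}

\begin{proof}
We begin with the endomorphisms of the trivial module. Restriction to $\alpha=1$ shows that $S^H$ is the polynomial ring on the coefficients $e_1,\dots,e_N$ of the characteristic polynomial of $\beta\alpha$. On the other side, $\Ext^*(E,E)=H^*(BGL_N)$ is the polynomial ring on the Chern classes $c_1,\dots,c_N$.

The ring $\Ext^*(V_1\star E,V_1\star E)=H^*_{GL_N}(\mathbb P^{N-1})$ is free over $\Ext^*(E,E)$ with basis $1,z,\dots,z^{N-1}$. Here $z=s_1r_1=\gamma(\beta\alpha)$ is the Euler class of the line bundle $L/L_0$. The unique monic relation of degree $N$ satisfied by $z$ has coefficients $\pm c_i$. Applying $\gamma$ to the Cayley--Hamilton identity for $\beta\alpha$, we find $\gamma(e_i)=\pm c_i$. Hence $\gamma_k$ is injective on $S^H$.

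Now let $f$ be a nonzero morphism with $\gamma_k(f)=0$. By duality we may assume that $f\in\BC_k(M,k)$. It is enough to find $g\in\BC_k(k,M)$ with $fg\neq0$, since $fg\in S^H$ is then killed by $\gamma_k$.

Let $\delta\in S^H$ be the product of the determinant and the discriminant of $\beta\alpha$, and let $Z^\circ\subset Z$ be the locus $\delta\neq0$. Let $T_0$ be the diagonal torus of $GL_N$, and embed its normalizer $N_0$ diagonally in $H$. Then $Z^\circ\cong H\times^{N_0}\mathfrak t^\circ$, where $\mathfrak t^\circ$ is the set of pairs $(1,\beta)$ with $\beta$ diagonal with distinct nonzero entries.

The group $N_0/T_0$ acts freely on $\mathfrak t^\circ$. So the equivariant maps $Z^\circ\to M$ are the sections of a vector bundle with fiber $M^{T_0}$ on the affine variety $\mathfrak t^\circ/N_0$. As $T_0$ is linearly reductive, the bundle attached to $M^*$ is its dual. Thus $f$ pairs nontrivially with some equivariant map $Z^\circ\to M$. Multiplying that map by a power of $\delta$ gives $g$.
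\end{proof}

\subsection{}\label{subsec-simple}

We next prove the remaining parts of Theorem~\ref{ext}. By \cite{Bei}, the functor $M\mapsto M\star E$ extends to a triangulated functor on $D^b\Rep_k(H)$. Any $M\in\Rep_k(H)$ is quasi-isomorphic to a bounded complex of tilting modules. Applying part (1) to its terms gives a spectral sequence
\begin{equation}\label{ss}
H^i(H,M\otimes S^j)\Longrightarrow\Ext^{i+j}(E,M\star E).
\end{equation}
The functors $M\star-$ and $M^*\star-$ are adjoint. Hence, for all $M,M'\in\Rep_k(H)$,
\begin{equation}\label{low}
\Ext^n(M\star E,M'\star E)\cong\begin{cases}0&n<0,\\ \Hom_H(M,M')&n=0.\end{cases}
\end{equation}

For (2), we use induction on the orbits of a fixed $X_m$. Let $\FC=\Ls(\lambda,\mu)\star E$, and let $i$ be the inclusion of the boundary of $\OC_{\lambda,\mu}$. By induction, each simple perverse sheaf $\FC'$ on the boundary is $\Ls'\star E$ for a simple module $\Ls'\not\cong\Ls(\lambda,\mu)$. By \eqref{low}, both $\Ext^n(\FC,\FC')$ and $\Ext^n(\FC',\FC)$ vanish for $n\leq0$. So $i^*\FC$ lies in negative perverse degrees and $i^!\FC$ in positive ones. Together with $(*)$, this characterizes $\ic(\OC_{\lambda,\mu};k)$.

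It follows that $M\mapsto M\star E$ is an exact and faithful functor to $\Perv(k)$ that preserves length. It also follows that each $M\star-$ is t-exact, since it takes simple perverse sheaves to perverse sheaves.

In particular $\Ts(\lambda,\mu)\star E$ is perverse. It is a parity complex by Lemma~\ref{parity}, and it is indecomposable by part (1). Now $(*)$ gives (3).

\subsection{}\label{subsec-proj}

From now on, $p\geq2N-1$. We claim that the modules $\Lambda^nZ$ are tilting over $\ZM_p$. By \cite[Thm. III.2.4]{ABW}, the exterior algebra of $\Hom(V_1,V_2)$ is filtered by products of a dual Weyl module for one factor of $H$ and a Weyl module for the other. These are indexed by partitions in an $N\times N$ box. Such weights lie in the closure of the bottom alcove, where Weyl and dual Weyl modules coincide. The same applies to $\Hom(V_2,V_1)$, and the claim follows. The module $\Gamma^2Z\subset Z\otimes Z$ of symmetric tensors is tilting too, as either $p$ is odd or $H$ is a torus.

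We now construct the sheaf that will correspond to the free module $\Lambda$.

\begin{lem}\label{P}
There are objects $\PC_0=E,\PC_1,\dots,\PC_{2N^2}=\PC$ of $D(\ZM_p)$ and triangles
\[
\Lambda^nZ\star E\to\PC_n\to\PC_{n-1}\to
\]
such that, for every tilting module $T$, we have $\Ext^j(\PC,T\star E)=0$ for $j\neq0$, and the map $\PC\to E$ induces an isomorphism $T^H\cong\Hom(\PC,T\star E)$.
\end{lem}

\begin{proof}
We have shown that $\gamma$ identifies $\BC_{\ZM_p}$ with $\AC_{\ZM_p}$. Put
\[
K^j_n=\Ext^j(\Lambda^nZ\star E,T\star E)=(\Lambda^nZ^*\otimes S^j\otimes T)^H.
\]
Let $\kappa_n\in\BC^1(\Lambda^{n-1}Z,\Lambda^nZ)$ be exterior multiplication. Precomposition with $\kappa_n$ is the Koszul differential $\partial:K_n^j\to K_{n-1}^{j+1}$. The Koszul complex tensored with $T$ consists of modules with good filtrations. Hence $(K,\partial)$ is exact except at $K^0_0=T^H$.

We construct the $\PC_n$ so that, for all $T$:
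\begin{enumerate}
\item $\Ext^j(\PC_n,T\star E)$ vanishes for $j<0$ and is $T^H$ for $j=0$;
\item for $j>0$, restriction to $\Lambda^nZ\star E$ identifies $\Ext^j(\PC_n,T\star E)$ with the kernel of $\partial$ on $K_n^j$.
\end{enumerate}
Both hold for $n=0$. Suppose that $\PC_n$ is given. As $\kappa_{n+1}\kappa_n=0$, property (2) extends $\kappa_{n+1}$ to a map $\PC_n\to\Lambda^{n+1}Z\star E[1]$. This defines $\PC_{n+1}$, with an exact sequence
\[
K_{n+1}^{j-1}\to\Ext^j(\PC_n,T\star E)\to\Ext^j(\PC_{n+1},T\star E)\to K^j_{n+1}\to\Ext^{j+1}(\PC_n,T\star E).
\]
Under (2), the outer maps are $\pm\partial$. The first is onto for $j>0$, and the last is injective for $j=0$. This gives (1) and (2) for $n+1$. Finally, $\partial$ is injective on $K^j_n$ when $n=2N^2$.
\end{proof}

The groups in Lemma~\ref{P} are free, so its conclusion persists over $k$ and over $\CM$. Define $\QC$ by the triangle $\QC\to\PC\to E\to$. There is a natural map $\QC\to Z\star E$, whose cocone is an iterated extension of the $\Lambda^nZ\star E$ with $n\geq2$. By adjunction and the lemma, $\Ext^1(Z\star\PC,\Lambda^nZ\star E)=0$. So the map $Z\star\PC\to Z\star E$ lifts to $\QC$, and a lift gives a morphism
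\[
\theta:Z\star\PC\to\QC\to\PC.
\]
The main point is that any such lift satisfies the relations of the exterior algebra.

\begin{lem}\label{square}
The composition $\theta\circ(Z\star\theta):(Z\otimes Z)\star\PC\to\PC$ vanishes on $\Gamma^2Z\star\PC$.
\end{lem}

\begin{proof}
By Lemma~\ref{P}, $\Hom(\Gamma^2Z\star\PC,\PC)$ is filtered by the groups $\Hom_H(\Gamma^2Z,\Lambda^nZ)$. It is therefore torsion-free, and we may check the claim over $\CM$.

Under Theorem~\ref{zero}, Lemma~\ref{P} says that $\PC$ becomes the projective cover of the trivial module, which is $\Lambda$. Then $\theta$ becomes a map $x\otimes y\mapsto f(x)y$ for some $H$-linear $f:Z\to\Lambda$. The element $(1,-1)\in H$ acts on $\Lambda^nZ$ by $(-1)^n$, so $f$ takes values in the odd part of $\Lambda$. Odd elements of an exterior algebra anticommute, which is the claim.
\end{proof}

\subsection{}

We finish the proof of Theorem~\ref{main}. Extend scalars to $k$. Then $\PC$ and $\QC$ are perverse, and by Lemma~\ref{square}, $\theta$ extends to a left action $\Lambda\star\PC\to\PC$.

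\begin{lem}\label{onto}
The image of $\theta$ is $\QC$.
\end{lem}

\begin{proof}
Let $\nabla$ be a dual Weyl module. Arguing as for \eqref{ss}, with Lemma~\ref{P} in place of Theorem~\ref{ext}(1), we get $\Ext^j(\PC,\nabla\star E)=H^j(H,\nabla)$. The long exact sequence for $\QC\to\PC\to E$ and \eqref{ss} then give
\[
\Hom(\QC,\nabla\star E)\cong\Ext^1(E,\nabla\star E)\cong\Hom_H(Z,\nabla).
\]
Comparing dimensions, every map $\QC\to\nabla\star E$ factors through the quotient $Z\star E$. Every simple perverse sheaf embeds in some $\nabla\star E$, so the same holds for maps from $\QC$ to simple objects. The image of $\theta$ maps onto $Z\star E$. It thus lies in no maximal subobject of $\QC$.
\end{proof}

For $U\in\SC_k$, define
\[
\Phi(U)=U\otimes_\Lambda\PC=\coker\big((U\otimes Z)\star\PC\to U\star\PC\big),
\]
where the map is the difference of the two actions of $Z$. The functor $\Phi:\SC_k\to\Perv(k)$ is right exact and commutes with the action of $\Rep_k(H)$. For $M\in\Rep_k(H)$ we have $\Phi(M\otimes\Lambda)=M\star\PC$, and $\Phi(M)=M\star E$ by Lemma~\ref{onto}.

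We first show that $\Phi$ is exact. Let $\ell$ denote length. The simple objects of $\SC_k$ are the simple $H$-modules, so right exactness and Theorem~\ref{ext}(2) give $\ell(\Phi U)\leq\ell(U)$. Equality holds for $U=M\otimes\Lambda$, by the construction of $\PC$. Every $U$ fits into an exact sequence
\begin{equation}\label{pres}
0\to U_1\to M\otimes\Lambda\to U\to0,
\end{equation}
and this gives $\ell(\Phi U_1)+\ell(\Phi U)\geq\ell(U_1)+\ell(U)$. So $\Phi$ preserves length, and is therefore exact. By \cite{Bei}, it extends to a t-exact functor $D^b(\SC_k)\to D(k)$.

Next we show that the maps
\[
\phi^j:\Ext^j_{\SC_k}(U,U')\to\Ext^j(\Phi U,\Phi U')
\]
are bijective. Suppose first that $U=M\otimes\Lambda$. Tilting modules generate both $D^b\Rep_k(H)$ and $D^b(\SC_k)$, so we may assume that $M$ and $U'$ are tilting $H$-modules. Then both sides vanish for $j\neq0$ and are isomorphic to $\Hom_H(M,U')$ for $j=0$, by adjunction and Lemma~\ref{P}. As $\Phi$ is faithful, $\phi^0$ is bijective.

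For general $U$ we use induction on $j$, both sides being zero for $j<0$. Assume that $\phi^{j-1}$ is always bijective. The long exact sequences of \eqref{pres} and the five lemma show first that $\phi^j$ is always injective, and then that it is always surjective.

So $D^b(\SC_k)\to D(k)$ is fully faithful. Its image contains every simple perverse sheaf by Theorem~\ref{ext}(2), and it is therefore an equivalence. Being t-exact, it restricts to an equivalence $\SC_k\cong\Perv(k)$. This proves Theorem~\ref{main}.

\end{document}
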